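\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bH}{\mathbf H}
\newcommand{\bG}{\mathbf G}
\newcommand{\be}{\mathbf e}
\newcommand{\Vol}{\operatorname{Vol}}
\renewcommand{\bar}{\overline}

\begin{document}

\title[Optimal volume growth of submanifolds]{Optimal volume growth of submanifolds with bounded weighted mean curvature in shrinking Ricci solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We lower the exponent in the volume estimate of Cheng, Vieira and Zhou for properly immersed submanifolds with bounded weighted mean curvature in a shrinking gradient Ricci soliton, and we prove that the new exponent is attained. In the Gaussian space $\R^m$, an $n$-dimensional properly immersed submanifold with $|\bH_f|\le\Lambda$ has volume growth at most $r^{n+\Lambda^2/2}$. For every $\Lambda>0$ and all $2\le n<m$, we construct a smooth connected example with exactly this growth. In particular, no positive bound on the weighted mean curvature forces Euclidean volume growth, even for surfaces in $\R^3$.
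\end{abstract}

\maketitle

\section{Introduction}

Self-shrinkers, which model singularities of the mean curvature flow, are the submanifolds of $\R^m$ whose Gaussian weighted mean curvature vanishes. The critical points of the Gaussian isoperimetric problem, known as $\lambda$-hypersurfaces, are those for which it is constant. Both belong to the following class. Let $(M^m,\bar g,f)$ be a complete shrinking gradient Ricci soliton, normalized by
\begin{equation}\label{soliton}
\bar{Ric}+\bar\nabla^2f=\tfrac12\bar g,\qquad \bar R+|\bar\nabla f|^2=f.
\end{equation}
The basic example is the Gaussian space $\R^m$ with $f=|x|^2/4$. We consider properly immersed submanifolds $\Sigma^n$ of $M$ whose weighted mean curvature vector $\bH_f=\bH+(\bar\nabla f)^\perp$ is bounded, and we ask how fast their volume can grow.

Ding-Xin \cite{DX} showed that properly immersed self-shrinkers have at most Euclidean volume growth, and X.~Cheng-Zhou \cite{CZ} proved the converse. Submanifolds of solitons with convex potential were treated by X.~Cheng-Mejia-Zhou \cite{CMZ} when $\bH_f=0$, and by Alencar-Rocha \cite{AR} when $\langle\bH_f,\bar\nabla f\rangle$ is bounded above. X.~Cheng-Vieira-Zhou \cite[Theorem 1.2]{CVZ} assumed only that $\bH_f$ is bounded and that $tr_{\Sigma^\perp}\bar\nabla^2f\ge k/2$. They obtained $\Vol(B_r^M(p)\cap\Sigma)\le Cr^l$ for large $r$, where
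\begin{equation}\label{old}
l=m-k-\inf_\Sigma(\bar R+|\bH|^2)-\inf_\Sigma(\bar R+|(\bar\nabla f)^\perp|^2)+\sup_\Sigma|\bH_f|^2.
\end{equation}
For $\lambda$-hypersurfaces this agrees, after rescaling, with the exponent of Q.M.~Cheng-G.~Wei \cite{CW}; see Hieu \cite{H} for higher codimension. Later, Ancari-Miranda \cite{AM} gave Gaussian volume bounds when $\bH_f$ grows linearly, and Pessoa-Pigola-Setti \cite{PPS} weakened the conditions of \cite{CZ} for finite weighted volume.

In Gaussian space, the bound $|\bH_f|\le\Lambda$ and \eqref{old} give the exponent $n+\Lambda^2$. However, the examples for which equality is checked in \cite{CVZ} are planes and cylinders, and these grow no faster than $r^n$. We show that the correct exponent is exactly $n+\Lambda^2/2$.

The upper estimate rests on the following result, in which the constant $b$ has no effect on the exponent.

\begin{theorem}\label{th-1}
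Let $f$ be a proper nonnegative $C^2$ function on a complete Riemannian manifold $X$. Suppose that
\begin{equation}\label{two}
\Delta f\le a\qquad\text{and}\qquad\Delta f-\alpha|\nabla f|^2+\beta f\le b
\end{equation}
for some constants $a,b$ and $\alpha,\beta>0$. Then
\begin{itemize}
\item[(i)] $\int_Xe^{-\varepsilon f}dv<\infty$ for every $\varepsilon>0$;
\item[(ii)] $r^{-2\alpha a/\beta}\Vol(\{2\sqrt f\le r\})$ has a finite limit as $r\to\infty$.
\end{itemize}
\end{theorem}

\begin{remark}
Under \eqref{two}, Theorem 1.1 of \cite{CVZ} gives an upper bound with exponent $2\alpha\max\{a,b\}/\beta$.
\end{remark}

Applying Theorem \ref{th-1} under the hypotheses of \cite{CVZ}, we obtain

\begin{theorem}\label{th-2}
Let $\Sigma^n$ be properly immersed in a complete soliton $(M^m,\bar g,f)$ satisfying \eqref{soliton}. Suppose that $tr_{\Sigma^\perp}\bar\nabla^2f\ge k/2$ and $|\bH_f|\le\Lambda$ for constants $k$ and $\Lambda$. Put
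\[
d=m-k+2\sup_\Sigma\big(\langle\bH,\bar\nabla f\rangle-\bar R\big).
\]
Then
\begin{itemize}
\item[(i)] $0\le d\le\min\big\{l,\ m-k-2\inf_\Sigma\bar R+\frac12\Lambda^2\big\}$;
\item[(ii)] $\int_\Sigma e^{-\varepsilon f}<\infty$ for every $\varepsilon>0$;
\item[(iii)] $\lim_{r\to\infty}r^{-d}\Vol(B_r^M(p)\cap\Sigma)$ exists, is finite, and does not depend on $p\in M$.
\end{itemize}
\end{theorem}

In Gaussian space $k=m-n$ and $\bar R=0$, so $d\le n+\Lambda^2/2$. Our main result is that this value is attained for every $\Lambda$ and in every codimension.

\begin{theorem}\label{th-3}
Let $2\le n<m$ and $\Lambda>0$. There is a smooth, connected, orientable, properly immersed submanifold $\Sigma^n$ of $\R^m$ such that $|\bH+\frac12x^\perp|<\Lambda$ everywhere and
\[
0<\lim_{r\to\infty}\frac{\Vol(B_r(0)\cap\Sigma)}{r^{\,n+\Lambda^2/2}}<\infty.
\]
If $m\ge n+3$, then $\Sigma$ can be chosen embedded.
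\end{theorem}

Together with an elementary argument for curves, this settles the problem in Gaussian space.

\begin{cor}\label{cor}
Let $1\le n<m$ and $\Lambda\ge0$. The least $s$ such that every connected properly immersed $\Sigma^n$ in $\R^m$ with $|\bH+\frac12x^\perp|\le\Lambda$ satisfies $\Vol(B_r(0)\cap\Sigma)=O(r^s)$ is
\[
s=n+\tfrac12\Lambda^2\quad\text{if }n\ge2,\qquad s=1\quad\text{if }n=1.
\]
\end{cor}

\begin{remark}
Let $E$ be a compact manifold with $Ric=\frac12g$, and let $\Sigma$ be as in Theorem \ref{th-3}. Then $E\times\Sigma$ attains the exponent $m-k-2\inf\bar R+\frac12\Lambda^2$ in the soliton $E\times\R^{m'}$, where $\R^{m'}$ contains $\Sigma$ and $m=\dim E+m'$. So the scalar curvature term is optimal too.
\end{remark}

\begin{remark}
We keep the Hessian assumption of \cite{CVZ}, which holds whenever $\bar{Ric}$ is bounded above. Our hypersurfaces have self-intersections and nonconstant weighted mean curvature. We do not determine the optimal exponent among embedded hypersurfaces or among $\lambda$-hypersurfaces.
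\end{remark}

Here is the idea behind Theorem \ref{th-3}. Far from the origin, the spherical sections of a surface with $|\bH_f|\le\Lambda$ behave like moving curves whose curvature $\kappa$ and normal velocity $V$ satisfy $|\kappa-V|\le\Lambda$. Length is produced at the rate $-\kappa V\le\Lambda^2/4$, with equality only if $V=-\kappa=\pm\Lambda/2$. We come close to equality with two nets of circular arcs that move in opposite directions and stretch straight threads between them. The length added to the threads is then detached as new closed curves. The resulting surface has junction curves and branch points, which we remove with saddle towers and catenoids. The use of towers along curves follows Kapouleas \cite{Kap}; see also \cite{CT}. A related phenomenon was found by Colding-Minicozzi \cite{CM}: stationary integral varifolds in cones of small aperture $\varepsilon$ have growth exponent $n+O(\varepsilon^2)$, and the order $\varepsilon^2$ is sharp.

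Section \ref{sec-pre} collects the results we quote. Theorems \ref{th-1} and \ref{th-2} are proved in Sections \ref{sec-1} and \ref{sec-upper}. Section \ref{sec-smooth} shows how to remove singularities, and Section \ref{sec-lower} contains the proof of Theorem \ref{th-3}.

\section{Preliminaries}\label{sec-pre}

Barred quantities refer to $M$, and $\bH$ is the trace of the second fundamental form. Volumes are counted with multiplicity. Throughout, $\chi$ is a fixed smooth function with
\[
\chi=1\text{ on }(-\infty,1],\qquad\chi=0\text{ on }[4,\infty),\qquad-\tfrac12\le\chi'\le0.
\]

A complete soliton satisfying \eqref{soliton} has $\bar R\ge0$, by Chen \cite{C}. By Cao-Zhou \cite{CaZ}, for each $p\in M$,
\begin{equation}\label{potential}
\sup_M\big|2\sqrt f-d_M(p,\cdot)\big|<\infty.
\end{equation}

We use Karamata's Tauberian theorem \cite[XIII.5]{F} in the following form. Let $\mu$ be a measure on $[0,\infty)$ and let $\gamma\ge0$. If $s^\gamma\int e^{-st}d\mu(t)\to A\in[0,\infty)$ as $s\downarrow0$, then $t^{-\gamma}\mu([0,t])\to A/\Gamma(\gamma+1)$ as $t\to\infty$.

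Let $g_0$ be the Euclidean metric on $\R^3$. The mean curvature of a surface in the metric $e^{-f}g_0$ has norm $e^{f/2}|\bH_f|$.

Next we recall saddle towers. Let $q\ge6$ be even, and let $e_1,\dots,e_q$ be distinct unit vectors in $\R^2$ with sum zero. In cyclic order they are the sides of a strictly convex polygon. Write $J$ for the rotation by $\pi/2$, and $(Y,z)$ for the points of $\R^2\times(\R/2\pi\Z)$.

\begin{itemize}
\item[(T1)] There is a properly embedded minimal surface of genus zero in $\R^2\times(\R/2\pi\Z)$ with $q$ ends, the $j$th being asymptotic to a translate of $\{(\xi e_j,z):\xi\ge0\}$. It is invariant under a reflection $z\mapsto z_0-z$ (Karcher \cite{Kar}), and it is unique up to translation (P\'erez-Traizet \cite{PT}).
\item[(T2)] Its bounded Jacobi fields are the normal parts of constant vectors (Cos\'in-Ros \cite[Theorem 4.2]{CR}; for this formulation see the discussion before Lemma 4.5 of \cite{CSW}).
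\item[(T3)] Locally, the tower can be chosen to depend smoothly on $(e_j)$. Its ends are graphs $Y=\xi e_j+W_j(\xi,z)Je_j$. As $\xi\to\infty$, the function $W_j$ converges exponentially to a constant, with all derivatives, including those in the parameters.
\end{itemize}

We recall why (T3) follows from (T1) and (T2). The tower has a Weierstrass representation $X=\operatorname{Re}\sum_ja_j\log(\zeta-p_j)$ on a punctured sphere, with $a_j=(-e_j,\pm\sqrt{-1})$ and $\sum a_j=0$. Fix $p_1,p_2,p_3$. Conformality means that $(\partial_\zeta X)^2$ has no residue at $p_4,\dots,p_q$, which gives $q-3$ equations for these points. If $\dot p$ solves the linearized equations, the normal part of $\dot X$ is a bounded Jacobi field. By (T2), $\dot X$ is a constant plus a tangent field. This tangent field is holomorphic and has the value $-\dot p_j$ at $p_j$. It has three zeros, so it vanishes and $\dot p=0$. The implicit function theorem now gives the smooth family, which stays embedded because the $e_j$ are distinct. By the formula for $X$, each $W_j$ is a smooth function of the parameters and of $e^{-\xi}(\cos z,\sin z)$ near the origin.

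\section{Proof of Theorem \ref{th-1}}\label{sec-1}

As in \cite{DX,CZ,CVZ}, we differentiate a Gaussian integral with respect to its scale.

\begin{proof}[Proof of Theorem \ref{th-1}]
Evaluating $\Delta f$ at a minimum point of $f$ shows that $a\ge0$. For $0<\varepsilon\le1$, a convex combination of the inequalities \eqref{two} gives
\begin{equation}\label{convex}
\Delta f-\varepsilon\alpha|\nabla f|^2\le a+\varepsilon(b-a)-\varepsilon\beta f.
\end{equation}
For $T>0$ put $I_T(\varepsilon)=\int_X\chi(f/T)e^{-\varepsilon\alpha f}$. Since $\chi'\le0$, integration by parts and \eqref{convex} give
\[
0\le\int_X\chi(f/T)\operatorname{div}(e^{-\varepsilon\alpha f}\nabla f)
\le\big(a+\varepsilon(b-a)\big)I_T(\varepsilon)+\frac{\varepsilon\beta}{\alpha}I_T'(\varepsilon).
\]
Set $\gamma=\alpha a/\beta$ and $\gamma_1=\alpha(b-a)/\beta$. It follows that
\begin{equation}\label{monotone}
\varepsilon^\gamma e^{\gamma_1\varepsilon}I_T(\varepsilon)\quad\text{is nondecreasing on }(0,1].
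\end{equation}

Fix $\varepsilon<1$. Then $I_T(\varepsilon)\le CI_T(1)$ with $C$ independent of $T$. Outside a compact set $D$ we have $Ce^{-\alpha f}\le\frac12e^{-\varepsilon\alpha f}$. Hence $I_T(\varepsilon)\le2C\Vol(D)$, and letting $T\to\infty$ proves (i).

The monotonicity \eqref{monotone} also passes to the limit $T\to\infty$. Therefore $\varepsilon^\gamma\int_Xe^{-\varepsilon\alpha f}$ has a finite limit as $\varepsilon\downarrow0$. By Karamata's theorem, $t^{-\gamma}\Vol(\{f\le t\})$ has a finite limit as $t\to\infty$. This is (ii).
\end{proof}

\section{Upper estimate of volume growth}\label{sec-upper}

We now complete a square, as one does in the monotonicity formula for mean curvature flow with a forcing term (see White \cite{W}).

\begin{proof}[Proof of Theorem \ref{th-2}]
By \eqref{potential}, $f|_\Sigma$ is proper. Write $\mathbf N=(\bar\nabla f)^\perp$. The trace of \eqref{soliton} gives
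\begin{equation}\label{laplace}
\Delta f=\frac m2-\bar R-tr_{\Sigma^\perp}\bar\nabla^2f+\langle\bH,\mathbf N\rangle\le\frac d2.
\end{equation}
At a minimum point of $f|_\Sigma$ this shows that $d\ge0$. The two upper bounds in (i) follow from the two identities
\begin{equation}\label{squares}
2\langle\bH,\mathbf N\rangle=|\bH_f|^2-|\bH|^2-|\mathbf N|^2=\tfrac12|\bH_f|^2-\tfrac12|\bH-\mathbf N|^2.
\end{equation}
Since $f-|\nabla f|^2=\bar R+|\mathbf N|^2$, equations \eqref{laplace} and \eqref{squares} also give
\[
\Delta f-\tfrac12|\nabla f|^2+\tfrac12f\le\tfrac12\big(m-k-\bar R+|\bH_f|^2-|\bH|^2\big)\le\tfrac12(m-k+\Lambda^2).
\]
Apply Theorem \ref{th-1} with $\alpha=\beta=\frac12$, $a=\frac d2$ and $b=\frac12(m-k+\Lambda^2)$. We obtain (ii) and a finite limit for $r^{-d}\Vol(D_r)$, where $D_r=\{x\in\Sigma:2\sqrt f\le r\}$. By \eqref{potential}, $D_{r-c}\subset B_r^M(p)\cap\Sigma\subset D_{r+c}$ for some constant $c$. This proves (iii).
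\end{proof}

\begin{remark}\label{curves}
Let $\Sigma$ be a connected, noncompact, properly immersed curve in Gaussian space with $|\bH_f|\le\Lambda$. Parametrize one end by arclength and put $y=|\mathbf N|^2=f-(f')^2$. Then $f''\le\frac12+\Lambda\sqrt y-y$. Thus every critical point where $f$ is large is a strict local maximum. Since $f\to\infty$, eventually $f'>0$, and then
\[
\frac{dy}{df}=1-2f''\ge2y-2\Lambda\sqrt y\ge y-\Lambda^2.
\]
As $y\le f$ cannot grow exponentially in $f$, eventually $y\le\Lambda^2$. Hence $|x|'=f'/\sqrt f\to1$, and the length grows linearly. This is the case $n=1$ of Corollary \ref{cor}.
\end{remark}

\section{Smoothing of singular surfaces}\label{sec-smooth}

In this section $g$ is any smooth metric on $\R^3$, and $h$ is a positive continuous function on $\R^3$. Mean curvatures are computed in $g$.

A \emph{foam} consists of a smooth surface $F$ with boundary, a smooth proper map $\iota:F\to\R^3$, and a covering $\pi:\partial F\to\Gamma$ with finite fibers. Here $F$ may be disconnected, $\Gamma$ is a disjoint union of circles, and $\iota|_{\partial F}$ factors through $\pi$. We require the following.
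\begin{itemize}
\item[(F1)] The map $\iota$ is an immersion except on a closed discrete set of interior \emph{branch points}. Near each of these it is the map $\zeta\mapsto\zeta^2$ followed by an embedding of a disk.
\item[(F2)] For each $s\in\Gamma$, the inward unit conormals at the points of $\pi^{-1}(s)$ have sum zero and do not all lie on one line.
\end{itemize}
The components of $\Gamma$ are the \emph{junctions}, and the pieces of $F$ that meet along them are the \emph{wings}. At a branch point, $\bH$ denotes the mean curvature of the embedded disk. Condition (F2) depends only on the conformal class of $g$.

\begin{prop}\label{smoothing}
Let $F$ be a foam with $|\bH|<h$, and let $O\subset F$ be a neighborhood of the boundary and the branch points. There is a smooth properly immersed surface without boundary which satisfies $|\bH|<h$ and contains four copies of $F\setminus O$. The rest of the surface lies in any prescribed neighborhood of $\iota(O)$.
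\end{prop}

We need two elementary deformations. For small $\varepsilon>0$, let $\eta_\varepsilon:\R^2\to[0,1]$ be a smooth radial function that equals $1$ for $|x|\ge\varepsilon$, vanishes exactly on a closed disk about $0$, and satisfies $|x||D\eta_\varepsilon|+|x|^2|D^2\eta_\varepsilon|\le\varepsilon$. A slowly varying function of $\log|x|$ has these properties.

\begin{lemma}\label{deform}
{\rm(a)} Let $u_0,u_1$ be smooth functions near $0$ in a plane or half-plane, with the same $1$-jet at $0$. Suppose that their graphs in a coordinate chart have $|\bH|\le h_0$ over $0$. Then the functions $u_0+\eta_\varepsilon(u_1-u_0)$ are uniformly bounded in $C^2$, and their graphs have $|\bH|\le h_0+O(\varepsilon)$ over $\{|x|\le\varepsilon\}$.

{\rm(b)} A $C^1$-small smooth change of the conormal along a boundary circle can be realized by a $C^2$-small smooth change of the immersion, which fixes the boundary and is supported in a given collar.
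\end{lemma}

\begin{proof}
(a) On $\{|x|\le\varepsilon\}$, the $1$-jet of the new function is within $O(\varepsilon)$ of the common $1$-jet at $0$. Its Hessian is $(1-\eta_\varepsilon)D^2u_0(0)+\eta_\varepsilon D^2u_1(0)+O(\varepsilon)$. The mean curvature is affine in the Hessian.

(b) Choose collar coordinates $(s,\rho)$ in which $\partial_\rho\iota(s,0)$ is the conormal, and let $b(s)$ be its desired change. Let $\varphi$ be a smooth compactly supported function of integral one. Add to $\iota$ a fixed cutoff of $\rho\int b(s+\rho\tau)\varphi(\tau)\,d\tau$. Integration by parts in $\tau$ bounds the $C^2$ norm of this term by $C\|b\|_{C^1}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{smoothing}]
Take two copies of $F$ with the same $\Gamma$. Each junction then has an even number $q\ge6$ of wings. The junctions and branch points form a locally finite family, and every change below takes place arbitrarily close to one of them. So we may treat them one at a time.

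\medskip
\noindent\emph{Step 1. We make the conormals distinct, at the cost of new branch points.}

The sum map $(S^1)^q\to\R^2$ is a submersion at each tuple not contained in a line. This remains true on every subtorus defined by equalities between entries. Hence the tuples satisfying (F2) form a manifold transverse to all these subtori. By transversality and Lemma \ref{deform}(b), we may assume that the conormals are distinct except at finitely many points of the junction, where exactly two of them cross transversally.

Suppose that $e_1$ and $e_2$ cross at $s=0$. In suitable coordinates the junction is the $s$-axis, and the two wings are graphs of functions $u_1,u_2$ over $\{(s,\rho):\rho\ge0\}$. These functions vanish for $\rho=0$ and have the same $1$-jet at the origin. Replace them by
\[
\tfrac12(u_1+u_2)\pm\tfrac12\eta_\varepsilon(u_1-u_2).
\]
For small $\varepsilon$, Lemma \ref{deform}(a) preserves $|\bH|<h$. The boundary slopes change from $\bar w\pm w$ to $\bar w\pm\eta_\varepsilon w$, where $w(s)$ has a simple zero at $0$. The sum of the two conormals is a smooth even function of the difference of the slopes. Both $w$ and $\eta_\varepsilon w$ are $O(|s|)$ with bounded derivative, so this sum changes by $O(\varepsilon)$ in $C^1$. Two of the conormals $e_3,\dots,e_q$ are linearly independent near $s=0$. We restore (F2) by rotating them, using the implicit function theorem and Lemma \ref{deform}(b).

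The first two wings now coincide on a half-disk. Cut both along a short segment $\{s=0,\ 0\le\rho\le\rho_1\}$ in this half-disk, and reglue them crosswise. This creates one branch point, and the boundary slopes become $\bar w\pm\eta_\varepsilon|w|$. Slightly increase the larger slope near the interval where the two agree, and restore (F2) as before. For this last change use collars that avoid the branch points. After treating all crossings, the conormals are distinct everywhere.

\medskip
\noindent\emph{Step 2. We remove a junction.}

Parametrize it by arclength $s\in\R/L\Z$, choose an orthonormal normal frame, and pull $g$ back to Fermi coordinates $(s,y)$, $y\in\R^2$. For a small $\rho_*>0$, the wings are
\[
y=\rho e_j(s)+v_j(s,\rho)Je_j(s),\qquad0\le\rho\le5\rho_*,\qquad v_j=O(\rho^2).
\]
The labels $j$ are only defined locally in $s$, but the construction will not depend on them. Let $H_j(s,\rho)$ be the mean curvature of the $j$th wing for the normal on the side of $Je_j$. Choose $\varepsilon>0$ so that $|H_j|\le h-3\varepsilon$ on these collars.

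By (T1), (T3) and the connectedness of the translation group, there is a smooth $L$-periodic family of towers with directions $e_j(s)$. Dilate them by factors $\lambda(s)>0$. We regard the dilated tower $T_s$ as a surface in $\R^2\times(\R/2\pi\Z)$, with coordinates $(Y,\vartheta)$ and metric $dY^2+\lambda(s)^2d\vartheta^2$. Let $Z$ be the normal part of the vertical unit vector. It decays exponentially on the ends and is not identically zero. So we can choose the smooth periodic function $\lambda$ to satisfy
\begin{equation}\label{action}
\int_{T_s}|Z|^2=1\qquad\text{for all }s.
\end{equation}

Write the ends of $T_s$ as graphs of $W_j(s,\xi,\vartheta)$ for $\xi\ge\xi_0>0$. For small $\delta>0$, let $T_s^\delta$ be obtained by replacing $W_j$ with
\[
\chi(\delta\xi/\rho_*)\,W_j+\big(1-\chi(\xi/\xi_0)\big)\,\delta^{-1}v_j(s,\delta\xi),\qquad\xi_0\le\xi\le5\rho_*/\delta.
\]
Put $\phi(s)=\int_0^s\lambda^{-1}$, and let $\delta\to0$ through values with $\phi(L)\in2\pi\delta\Z$. For $c\in\R/2\pi\Z$ define
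\begin{equation}\label{glued}
\Sigma_{\delta,c}=\big\{(s,y):\big(y/\delta,\ \phi(s)/\delta+c\big)\in T_s^\delta\big\}.
\end{equation}
For small $\delta$ this is a smooth surface, and it agrees with the wings for $\rho\ge4\rho_*$. Each pair $(s,p)$ with $p\in T_s^\delta$ corresponds to one value of $c$ and one point of $\Sigma_{\delta,c}$.

Magnify by $\delta^{-1}$ about $(s_0,0)$, keeping the phase $\phi(s_0)/\delta+c$ fixed. On bounded sets, the magnified metric and surface depend smoothly on $s_0$, on the phase, and on $\delta$, up to $\delta=0$. At $\delta=0$ they are the flat metric and the periodic lift of $T_{s_0}$, which is minimal. Therefore
\begin{equation}\label{core}
\bH=\bG+O(\delta)\quad\text{on each region }|y|\le A\delta,
\end{equation}
where $\bG$ is a smooth normal field on $T_s$ that depends smoothly on $s$.

On the ends we have, with constants $C,c_0>0$ independent of $\delta$ and $c$,
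\begin{equation}\label{ends}
|H-H_j(s,\rho)|\le C(\delta+e^{-c_0\xi})\qquad\text{for }\xi=\rho/\delta\ge4\xi_0.
\end{equation}
For $\rho\ge\rho_*$ this holds because the graph function differs from $v_j$ by $O(\delta)$ in $C^2$. For $\rho\le\rho_*$ the graph function is $u=v_j+\delta W_j$. Put $\hat D=(\lambda^{-1}\partial_\vartheta,\partial_\xi)$. By (T3), for a small $c_0$ we have $|\hat DW_j|+|\hat D^2W_j|\le Ce^{-2c_0\xi}$ and
\[
Du=Dv_j+\hat DW_j+O(\delta),\qquad D^2u=D^2v_j+\delta^{-1}\hat D^2W_j+O(\delta+e^{-2c_0\xi}).
\]
The mean curvature has the form $a^{\mu\nu}u_{\mu\nu}+a'$, with coefficients smooth in $(s,\rho,u,Du)$. The coordinates $(s,\rho,u)$ are orthonormal along the junction. Hence $a^{\mu\nu}=a_0^{\mu\nu}(\hat DW_j)+O(\rho)$, where $a_0^{\mu\nu}$ are the Euclidean coefficients. Since $T_s$ is minimal, the term $\delta^{-1}\hat D^2W_j$ contributes only $O(\xi e^{-2c_0\xi})$. The other terms give $H_j+O(\delta+e^{-2c_0\xi})$. This proves \eqref{ends}.

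Let $\nu_j$ be the unit normal of the $j$th end on the side of $Je_j$. Define $\bG_\infty=(1-\chi(\xi/\xi_0))H_j(s,0)\nu_j$ on that end, and $\bG_\infty=0$ on the rest of $T_s$. By \eqref{core} and \eqref{ends}, $\bG-\bG_\infty$ decays exponentially, uniformly in $s$.

\begin{claim}\label{orthogonal}
For every $s$, $\int_{T_s}\langle\bG-\bG_\infty,Z\rangle=0$.
\end{claim}

The integral of $\langle\bG_\infty,Z\rangle$ vanishes by the reflection in (T1). For $\bG$ we average over the phase, as in Whitham's modulation theory \cite{Wh}. Let $\mathbf v$ be the normal velocity of the closed family $c\mapsto\Sigma_{\delta,c}$, and let $\zeta(s)$ be smooth and periodic. The first variation formula gives
\begin{equation}\label{average}
0=\int_0^{2\pi}\frac d{dc}\Big(\int_{\Sigma_{\delta,c}}\zeta\,dA\Big)dc
=\int_0^{2\pi}\!\!\int_{\Sigma_{\delta,c}}\langle\nabla^g\zeta-\zeta\bH,\mathbf v\rangle\,dA\,dc.
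\end{equation}
On compact sets of pairs $(s,p)$, formula \eqref{glued} gives
\[
\mathbf v=-\delta\lambda\,(Z+o(1)),\qquad dA\,dc=\delta\lambda^{-1}(1+o(1))\,dA_{T_s}\,ds.
\]
On the ends, $|\mathbf v|\le C\delta e^{-c_0\xi}$ and $dA\,dc\le C\delta\,dA_{T_s}ds$, while $\bH$ is bounded by \eqref{ends}. Divide \eqref{average} by $\delta^2$ and apply dominated convergence:
\[
\int_0^L\zeta\int_{T_s}\langle\bG,Z\rangle\,ds=\int_0^L\zeta'\int_{T_s}|Z|^2\,ds.
\]
The right side is zero by \eqref{action}. Since $\zeta$ is arbitrary, Claim \ref{orthogonal} follows.

\begin{claim}\label{solve}
Let $\mathcal L_s$ be the Jacobi operator of $T_s$. There is a smooth periodic family of normal fields $\mathbf w_s$, supported in a fixed bounded range of $Y$, such that $|\bG+\mathcal L_s\mathbf w_s-\bG_\infty|<\varepsilon$.
\end{claim}

Fix $s$, and work in the space of continuous normal fields vanishing at infinity, with the supremum norm. A continuous functional that annihilates $\mathcal L_s(C_c^\infty)$ is a finite measure solving the Jacobi equation. By elliptic regularity it is a smooth integrable Jacobi field, and by interior estimates on the ends it tends to zero. By (T2) it is the normal part of a constant vector. This vector is orthogonal to every $Je_j$, so it is vertical. Thus the functional is a multiple of integration against $Z$.

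By Claim \ref{orthogonal} and the Hahn-Banach theorem, $\bG-\bG_\infty$ lies in the closure of $\mathcal L_s(C_c^\infty)$. This gives $\mathbf w_s$ for one value of $s$. By the uniform decay, a smooth extension of $\mathbf w_s$ works for nearby values. Since $\mathcal L_s$ contains no derivatives in $s$, a partition of unity in $s$ completes the proof of Claim \ref{solve}.

Now displace $T_s^\delta$ by $\delta\mathbf w_s$ in \eqref{glued}, and take $c=0$. This replaces $\bG$ in \eqref{core} by $\bG+\mathcal L_s\mathbf w_s$. Choose $A$ so large that, for $|Y|\ge A$, we have $\mathbf w_s=0$ and \eqref{ends} applies with $Ce^{-c_0\xi}<\varepsilon$. Then $|\bH|\le|\bG_\infty|+\varepsilon+O(\delta)$ for $|y|\le A\delta$, and $|\bH|\le|H_j|+\varepsilon+O(\delta)$ elsewhere. So $|\bH|<h$ for small $\delta$, and we replace the collars by this surface.

\medskip
\noindent\emph{Step 3. We remove the branch points.}

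Take normal coordinates $X=(x,z)\in\R^2\times\R$ at a branch point, with the embedded disk tangent to $\{z=0\}$. This coordinate plane has $\bH=0$ at the origin. By Lemma \ref{deform}(a), we may assume that the disk lies in $\{z=0\}$ near the origin.

Take two copies of the whole surface. At each branch point they contain two branched double covers of a disk $\{|x|\le5\sigma,\ z=0\}$. Replace these by the connected unbranched double cover of the smooth annulus
\begin{equation}\label{neck}
z=\pm\chi(|x|/\sigma)\,\delta\operatorname{arccosh}(|x|/\delta),\qquad\delta\le|x|\le5\sigma.
\end{equation}
In normal coordinates $|\bH|\le C(|\bH_0|+|X|^2|A_0|+|X|)$, where $\bH_0$ and $A_0$ are the Euclidean mean curvature and second fundamental form. The part $|x|\le\sigma$ of \eqref{neck} is a catenoid, on which $\bH_0=0$ and $|X||A_0|\le C$. The remaining part converges smoothly to the plane as $\delta\to0$. Choosing first $\sigma$ and then $\delta$ small, we get $|\bH|\le C\sigma<h$ on the annulus.
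\end{proof}

\section{Examples with maximal volume growth}\label{sec-lower}

We first work on a flat cylinder $\mathcal C=(\R/p\Z)\times\R$ with coordinates $(x,y)$. A \emph{moving network} is a compact surface mapped into $\mathcal C\times[0,T]$ which satisfies (F1) and has no tangent plane on which $dt$ vanishes. Its boundary consists of circles at $t=0$ and $t=T$, together with circles that cover closed junctions as in Section \ref{sec-smooth}. The time slices consist of \emph{edges}, which are closed or end at \emph{vertices}. We write $\kappa$ and $V$ for their curvature and normal velocity.

Suppose that two pieces of edges coincide while the network is at rest. From some instant on, we may cut both at a common point and reconnect them crosswise. We call this a \emph{switch}. In space-time it produces one branch point.

\begin{prop}\label{network}
For every large integer $N$ there is a moving network with $p=4N^{-1}+20N^{-2}$ and $T=4N^{-1}+O(N^{-2})$ that has the following properties.
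\begin{itemize}
\item[(a)] It consists of $K$ copies of the circle $\{y=0\}$ near $t=0$, and of $K'$ copies near $t=T$, where $K\le5N^8$ and $K'/K=1+4N^{-1}+O(N^{-2})$.
\item[(b)] $|\kappa|+|V|\le2-N^{-1}$.
\item[(c)] There is a time interval $[t_1,t_2]$ during which the junctions are smooth paths $(P(t),t)$. During this interval, the unit tangents of the edges leaving each vertex have sum zero and do not lie on one line. Outside it, the wings at each junction pair up into smooth sheets that are not all tangent. The network is at rest near $t_1$, near $t_2$, and near the time of each branch point.
\item[(d)] Each slice lies in $\{|y|\le1\}$ and contains, with multiplicity, at least $K/2$ closed curves going once around $\mathcal C$.
\item[(e)] Between periods of rest, the edges (outside $[t_1,t_2]$, the slices of the smooth sheets) have parametrizations $\gamma(u,t)$, $0\le u\le1$, with $|\gamma_u|\ge N^{-C}$ and with all derivatives of orders one to three bounded by $N^C$. Here $C$ is an absolute constant.
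\end{itemize}
\end{prop}

\begin{proof}
Let $U$ be the smooth odd $p$-periodic function with
\[
U(p/2-x)=U(x),\qquad U'(x)=N^{-2}\chi(N^2x-N)\quad\text{for }0\le x\le p/4.
\]
Then $U(x)=N^{-2}x$ for $|x|\le N^{-1}+N^{-2}$. Moreover $|U|\le2N^{-3}$, $|U'|\le N^{-2}$ and $|U''|\le\frac12$. Put
\[
I=\{(i,j)\in\Z^2:1\le i,j\le N^3,\ 0<|i-j|\le N^2\},\qquad|I|=2N^5+O(N^4).
\]
For $0\le a\le1$, the \emph{first net} consists of the following graphs:
\begin{align*}
A_i&:\ y=2N^{-5}i+aU(x),&&1\le i\le N^3,&&N^5\text{ copies of each};\\
B_j&:\ y=2N^{-5}j-aU(x),&&1\le j\le N^3,&&N^5\text{ copies of each};\\
C_{ij}&:\ y=N^{-5}(i+j),&&(i,j)\in I,&&\text{one copy of each}.
\end{align*}
The \emph{second net} is its translate by $(\sigma,0)$, where $\sigma=N^{-5}$. The total number of curves is $K=4N^8+2|I|$. Intersections that are not declared to be junctions below are simply self-intersections.

There are seven stages, each beginning and ending with a period of rest. Stages 1--4 and 6 last $10N^{-2}$ each. In Stages 1, 2 and 4 the moving parameters are affine functions of $\tau(N^2(t-t_0)/10)$, where $t_0$ is the starting time. Here $\tau$ is a fixed smooth function on $[0,1]$, equal to $0$ near $0$ and to $1$ near $1$, with $0\le\tau'\le2$ and with $\tau'>0$ wherever $0<\tau<1$.

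\medskip
\noindent\emph{Stage 1.} Translate $K$ copies of $\{y=0\}$ vertically to form the two nets with $a=0$. The heights are at most $2N^{-2}$, so $\kappa=0$ and $|V|\le1$.

\medskip
\noindent\emph{Stage 2.} Increase $a$ from $0$ to $1$. Here $|\kappa|\le\frac12$ and $V=O(N^{-1})$. For $(i,j)\in I$, the sheets swept out by $A_i$, $B_j$ and $C_{ij}$ meet transversally along
\[
a(t)U(x)=N^{-5}(j-i).
\]
Indeed, on this set $a'U\ne0$ if $a<1$, and $U'\ne0$ if $a=1$. The set is a single smooth arc. Both of its ends lie in the final slice of the stage, at
\begin{equation}\label{vertices}
x=(j-i)N^{-3}\qquad\text{and}\qquad x=p/2-(j-i)N^{-3}.
\end{equation}
Cut all $2N^5+1$ sheets along this arc, and declare it to be part of a junction. Arcs that lie on the same sheet are disjoint. Do the same in the second net.

At the end of the stage, the curves $A_i$ and $B_j$ are divided into edges of two kinds. The \emph{short} edges are segments of length at least $N^{-3}$ and inclination $\pm\theta$, where $\tan\theta=N^{-2}$. The \emph{long} edges pass over a maximum or a minimum of $U$, and have horizontal extent at least $10N^{-2}$. The two edges of $C_{ij}$ also have length at least $10N^{-2}$.

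\medskip
\noindent\emph{Stage 3.} The two copies of $C_{ij}$ coincide. One has the two vertices $P$ given by \eqref{vertices}, and the other has the two vertices $Q=P+(\sigma,0)$. Switch the copies once in each of the four intervals between these points. We obtain an edge from each $P$ to its $Q$, called a \emph{link}, and an edge from each $Q$ to the next $P$ on its right, called a \emph{tail}. We also obtain a circle without vertices, which stays at rest.

\medskip
\noindent\emph{Stage 4.} Write $\be(\psi)=(\cos\psi,\sin\psi)$, and increase $\psi$ from $0$ to $\pi$. Translate the short and long edges of the second net so that $Q=P+\sigma\be(\psi)$. Keep the links straight. Let the tail starting at $Q=(x_Q,y_Q)$ be the graph
\[
y=N^{-5}(i+j)+\sigma\sin\psi\ \chi(N^2(x-x_Q)).
\]
It is horizontal near both ends and has curvature $O(N^{-1})$. The unit tangents of the link and the tail add up to $\be(\psi)-\be(0)$ at $P$, and to the opposite vector at $Q$.

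We balance these vectors by bending the other edges. At each $P$, give the rising curves the inclination $\theta+\alpha$ on the left and $\theta-\alpha$ on the right. Give the falling curves the inclination $-\theta-\beta$ on the left and $-\theta+\beta$ on the right. The corresponding $4N^5$ unit tangents leaving $P$ add up to
\[
2N^5\big((\sin\alpha+\sin\beta)\sin\theta,\ (\sin\beta-\sin\alpha)\cos\theta\big).
\]
This equals $\be(0)-\be(\psi)$ if the small angles $\alpha,\beta$ are defined by
\[
\sin\alpha+\sin\beta=\frac{1-\cos\psi}{2N^5\sin\theta},\qquad
\sin\alpha-\sin\beta=\frac{\sin\psi}{2N^5\cos\theta}.
\]
In particular $|\alpha|,|\beta|\le\frac12N^{-3}+O(N^{-5})$. In the second net use $-\alpha$ and $-\beta$.

To realize these inclinations, replace each short edge by the circular arc with the same endpoints and the prescribed tangents. It exists because the two tangents make opposite angles with the chord. As the chord has length at least $N^{-3}$, the short edges satisfy
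\begin{equation}\label{short}
|\kappa|\le1+O(N^{-2}),\qquad|\text{inclination}|\le N^{-2}+\tfrac12N^{-3}+O(N^{-5}).
\end{equation}
At each endpoint $x_0$ of a long edge, add $w(x-x_0)\chi(N^2|x-x_0|)$ to its graph function, where the number $w=O(N^{-3})$ is the required change of slope. The long edges then satisfy
\begin{equation}\label{long}
|\kappa|\le\tfrac12+O(N^{-1}),\qquad|\text{inclination}|\le N^{-2}+O(N^{-3}).
\end{equation}
All points move at the rate $O(N^{-5})$ with respect to $\psi$, so $V=O(N^{-3})$ in this stage.

\medskip
\noindent\emph{Stage 5.} Now the link and the tail both leave $P$ horizontally to the left, and both leave $Q$ horizontally to the right. Translate the vertices and the short and long edges of the first net to the right by $\ell(t)$. Translate those of the second net to the left by $\ell(t)$. The links and tails stay horizontal and lengthen by $2\ell(t)$, winding around $\mathcal C$. They have $\kappa=V=0$, and all vertices stay balanced.

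Let $\ell$ increase from $0$ to $N^2p=4N+20$. Its speed is $N^2-2N$, except during initial and final intervals of length $N^{-2}$, where the speed is cut off by a fixed smooth profile. The stage lasts $4N^{-1}+O(N^{-2})$. By \eqref{short}, on the short edges
\[
|\kappa|+|V|\le1+(N^2-2N)\big(N^{-2}+\tfrac12N^{-3}\big)+O(N^{-2})=2-\tfrac32N^{-1}+O(N^{-2}).
\]
By \eqref{long}, $|\kappa|+|V|\le\frac32+O(N^{-1})$ on the long edges.

\medskip
\noindent\emph{Stage 6.} Both nets have moved by whole periods. So the configuration is the one at the end of Stage 4, except that each of the $4|I|$ links and tails makes $2N^2$ extra turns. A switch between two consecutive passes of an edge over the same point detaches one turn as a horizontal circle. Detach all the extra turns in this way.

\medskip
\noindent\emph{Stage 7.} Run Stages 4, 3, 2 and 1 backwards. The new circles stay at rest until the last of these, when they too move vertically to $\{y=0\}$. The reversed arcs of Stage 2 close up the junctions.

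\medskip
We have $T=4N^{-1}+O(N^{-2})$ and $K'-K=8N^2|I|=16N^7+O(N^6)$, which gives (a). Property (b) was checked in each stage. For (c), let $t_1$ be the end of Stage 2, and let $t_2$ be the start of its reversal. The $4N^8$ curves coming from the $A_i$ and $B_j$ give (d). For (e), parametrize graphs linearly in $x$, and parametrize links and circular arcs with constant speed. All edges have length between $N^{-5}$ and $9N$, and all formulas involve only fixed smooth functions rescaled by powers of $N$.
\end{proof}

We now place the network in a spherical shell of the Gaussian space $\R^3$. From here on $\Lambda>0$ is fixed, and constants may depend on it. Let $\Pi=\R^2\times\{0\}$.

\begin{lemma}\label{shell}
There is an integer $C_0\ge9$ with the following property. Suppose that $N$ is large, $R\ge N^{C_0}$ and $\pi\Lambda R/p\in\Z$. Then there is a compact piece of foam with $|\bH_f|<\Lambda$ in a shell $R\le|X|\le R'$, where
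\[
\log\frac{R'}R=\frac8{\Lambda^2N}+O(N^{-2}).
\]
It consists of $K$ copies of $\Pi$ near the inner sphere, and of $K'$ copies near the outer sphere. It meets each sphere of radius $r\in[R,R']$ in curves of total length at least $Kr$.
\end{lemma}

\begin{proof}
In Proposition \ref{network}, multiply lengths by $2/\Lambda$ and times by $4/\Lambda^2$. Then
\begin{equation}\label{scaled}
|\kappa|+|V|\le\Lambda\Big(1-\frac1{2N}\Big),\qquad T=\frac{16}{\Lambda^2N}+O(N^{-2}).
\end{equation}
Lift the network to the cylinder of circumference $2\pi R$. Map it to $\R^3$ by
\[
X=r(t)\,\omega\Big(\frac xR,\frac yR\Big),\qquad r(t)=\frac R{\sqrt{1-t}},\qquad
\omega(x,y)=\frac{(\cos x,\sin x,\sinh y)}{\cosh y}.
\]
The radius $R'=r(T)$ is as stated. Put $b=(1-t)^{-1/2}$ and $\varrho=1/\cosh(y/R)$. Then $r=Rb$, $r'=Rb^3/2$ and $\varrho=1+O(R^{-2})$ on the network. The Euclidean metric pulls back to
\begin{equation}\label{metric}
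(r')^2dt^2+b^2\varrho^2(dx^2+dy^2).
\end{equation}
We write $O^*(R^{-s})$ for a quantity bounded by $N^CR^{-s}$, with $C$ independent of $N$ and $R$.

First we arrange (F2). Outside $[t_1,t_2]$ it already holds, since the conormals cancel in pairs. Consider a vertex $P(t)$ with $t\in[t_1,t_2]$, and let $e_j$ be the unit tangents leaving it. Put
\[
w=\frac{b\varrho}{r'}P'(t),\qquad E=(\mathrm{Id}+w\otimes w)^{1/2}.
\]
For $e\in\R^2$, the component of $(e,0)$ orthogonal to $(P',1)$ in the metric \eqref{metric} has squared length
\[
b^2\varrho^2\Big(|e|^2-\frac{\langle e,w\rangle^2}{1+|w|^2}\Big)=b^2\varrho^2|E^{-1}e|^2.
\]
Thus these components of the vectors $(Ee_j,0)$ have equal lengths and sum zero, and they span a plane. So (F2) holds once the edges leave $P$ in the directions $Ee_j$.

To achieve this, add $\chi(10u)(E-\mathrm{Id})(\gamma-P)$ to each edge with $\gamma(0,t)=P(t)$, and treat the end $u=1$ in the same way. Here $\gamma-P$ is computed along the edge in the universal cover. The change is $O^*(R^{-2})$ in $C^2$, by Proposition \ref{network}(e). It therefore alters $\kappa$ and $V$ by $O^*(R^{-2})$. It vanishes while the network is at rest, in particular near $t_1$, $t_2$ and the branch points.

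Next we compute $\bH_f$ for $X(u,t)=r(t)\omega(\gamma/R)$. We have
\begin{gather*}
X_u=b\,D\omega\,\gamma_u,\qquad X_t=r'\omega+b\,D\omega\,\gamma_t,\\
X_{uu}=b\,D\omega\,\gamma_{uu}+O^*(R^{-1}),\qquad X_{ut}=O^*(1),\qquad X_{tt}=O^*(R).
\end{gather*}
The inverse of the induced metric satisfies $g^{uu}=b^{-2}|\gamma_u|^{-2}+O^*(R^{-2})$ and $g^{ut},g^{tt}=O^*(R^{-2})$. If $\mathbf n$ is the unit normal of the edge, the unit normal of the surface is
\[
\nu=\varrho^{-1}D\omega\,\mathbf n-\frac{bV}{r'}\,\omega+O^*(R^{-2}).
\]
Consequently
\[
\langle\bH,\nu\rangle=\frac\kappa b+O^*(R^{-1}),\qquad\frac12\langle X,\nu\rangle=-\frac Vb+O^*(R^{-1}).
\]
Since $b\ge1$, \eqref{scaled} gives $|\bH_f|\le\Lambda-\Lambda/(2N)+O^*(R^{-1})$. This is less than $\Lambda$ if $C_0$ is large. Finally, each of the curves in Proposition \ref{network}(d) has an image of length at least $2\pi r\min\varrho\ge2r$.
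\end{proof}

It remains to stack these shells so that the losses are summable.

\begin{proof}[Proof of Theorem \ref{th-3}]
We begin with $n=2$ and $m=3$. Put $N_j=\lceil j^{2/3}\rceil$, fix a large $j_0$, and set $R_{j_0}=\mu_{j_0}=j_0^{C_0}$. Start with $\mu_{j_0}$ copies of the disk $\Pi\cap B_{R_{j_0}}(0)$, on which $\bH_f=0$.

Suppose that the foam has been built up to radius $R_j$, where it consists of $\mu_j$ copies of $\Pi$, and that
\begin{equation}\label{induction}
R_j\ge j^{C_0},\qquad\mu_j\ge j^{C_0}.
\end{equation}
Take $N=N_j$. Extend the planes to the first radius $R\ge R_j$ with $\pi\Lambda R/p\in\Z$, so that $R\le R_j+1$. Form $\lfloor\mu_j/K\rfloor$ groups of $K$ planes, and continue each group by a copy of the foam in Lemma \ref{shell}. Continue the remaining planes unchanged. At radius $R_{j+1}=R'$ there are $\mu_{j+1}=\mu_j+\lfloor\mu_j/K\rfloor(K'-K)$ planes. Since $K/\mu_j\le5/N_j$, we get
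\begin{equation}\label{steps}
\log\frac{\mu_{j+1}}{\mu_j}=\frac4{N_j}+O(N_j^{-2}),\qquad
\log\frac{R_{j+1}}{R_j}=\frac8{\Lambda^2N_j}+O(N_j^{-2}).
\end{equation}
If $j_0$ is large, both increments exceed $C_0/j$. So \eqref{induction} persists and $R_j\to\infty$. We obtain a foam $F$ with $|\bH_f|<\Lambda$.

Because $\sum N_j^{-2}<\infty$, \eqref{steps} shows that $\log\mu_j-\frac12\Lambda^2\log R_j$ converges. Also $R_{j+1}/R_j\to1$. For $R_j\le r\le R_{j+1}$, the sphere of radius $r$ meets $F$ in curves of total length at least $\mu_jr\ge cr^{1+\Lambda^2/2}$, with $c>0$. By the co-area formula,
\begin{equation}\label{lower}
\Vol(B_r(0)\cap F)\ge c'r^{2+\Lambda^2/2}\qquad\text{for all large }r,
\end{equation}
with $c'>0$. Apply Proposition \ref{smoothing} with $g=e^{-f}g_0$, $h=\Lambda e^{f/2}$, and a neighborhood $O$ of Euclidean area less than one. The result is a smooth properly immersed surface $\Sigma$ which satisfies $|\bH_f|<\Lambda$ and \eqref{lower}. For large $j_0$, we can arrange that its part in $B_{2\Lambda+3}(0)$ consists of finitely many copies of a disk in $\Pi$.

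On each component of $\Sigma$, the function $f$ has a minimum. At that point the position vector $X$ is normal, so
\[
0\le\Delta f\le1+\tfrac12\Lambda|X|-\tfrac14|X|^2,
\]
and hence $|X|\le2\Lambda+2$. Thus every component contains one of the central disks. Join these disks at distinct points as in Step 3 of Section \ref{sec-smooth}, using the annulus \eqref{neck} itself instead of its double cover. The surface becomes connected. If it is not orientable, pass to its orientable double cover.

For general $2\le n<m$, take $\Sigma\times\R^{n-2}\subset\R^{n+1}\subset\R^m$. It has the same weighted mean curvature, and its volume in $B_r(0)$ is at least a positive multiple of $r^{n+\Lambda^2/2}$ for large $r$. By Theorem \ref{th-2}, it follows that $d=n+\Lambda^2/2$ and that the limit exists and is finite and positive.

If $m\ge n+3$, first regard $\Sigma$ as a surface in $\R^5$. By Whitney's theorem, it can be approximated by proper embeddings in the strong $C^2$ topology. A close enough approximation preserves the strict inequality $|\bH_f|<\Lambda$, moves points by less than one, and changes the area element by a factor between $\frac12$ and $2$. Then take the product with $\R^{n-2}$ as before.
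\end{proof}

Corollary \ref{cor} follows from Theorems \ref{th-2} and \ref{th-3} and Remark \ref{curves}, with linear subspaces as the examples when $\Lambda=0$ or $n=1$.

\end{document}
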